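\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{\tilde V}
\newcommand{\half}{\tfrac12}

\title{A Short Derivation of the Functional Relations\\
in the Classical--Quantum Correspondence\\
for Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Zabrodin and Zotov states that the Classical--Quantum Correspondence allows only two forms of the off-diagonal Lax entry $b$, each with its own functional equation for the potential. We reduce the Correspondence to one first order linear equation. Its double pole relates the classical and quantum potentials, and its behavior under the exchange of the spectral and dynamical variables gives both functional equations and the alternative between them. The theorem as printed has counterexamples. We prove it in sharp form: its conclusion holds, up to the point symmetries of the heat equation, if and only if $b$ is skew-symmetric in these two variables.
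\end{abstract}

\tableofcontents

\section{Introduction}

Each Painlev\'e equation governs an isomonodromic deformation of a second order linear equation \cite{Fuchs,JM}. In suitable variables it is also a Newton equation with a time-dependent potential \cite{LO,Tak}. Suleimanov \cite{Sul} noticed that the linear problem contains a quantization of the Painlev\'e equation. Zabrodin and Zotov \cite{ZZ1} established this in the Newton variables for all six equations, and then considered the inverse problem \cite{ZZ}. Related constructions appear in \cite{Rum,CD,GR}.

The linear problem in question is
\begin{equation}\label{lin}
\bigl(\half\p_x^2-\half\ell_x\p_x+W\bigr)\psi=0,\qquad
\p_t\psi=\bigl(\half\p_x^2+U\bigr)\psi ,
\end{equation}
where $\ell=\log b(x,u,t)$, $u=u(t)$, and
\begin{equation}\label{UW}
U=V(x,t)-\half\dot u^2-\tV(u,t),\qquad
W=U-\half E,\qquad
E=\dot\ell-\half(\ell_{xx}+\ell_x^2).
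\end{equation}
The function $b$ is the upper right entry of the Lax matrix, and it has a simple zero at $x=u$. A dot denotes the total time derivative, and so does $\p_t$ acting on $\psi$. Elsewhere $\p_t$ and the subscript $t$ are taken at fixed $x,u$. A prime is the derivative in the first argument, and we often omit the argument $t$. The functions $b,V,\tV$ are holomorphic, and we work near a generic point of the diagonal $x=u$.

We say that the \emph{Correspondence holds} if the compatibility of \eqref{lin} is equivalent to
\begin{equation}\label{newton}
\ddot u=-\tV'(u,t).
\end{equation}
Theorem 1 of \cite{ZZ} asserts that the Correspondence leaves only the two possibilities listed in Theorem~\ref{main} below. (We refer throughout to the arXiv version of \cite{ZZ}.)

\textbf{Our aim} is a short and complete proof of this theorem. Taken literally the assertion is false, and it needs two corrections. Appendix A shows that both are necessary.

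First, one must allow for symmetries. The \emph{normalization}
$$b\to k(t)b,\qquad V\to V+\dot k/2k$$
amounts to $\psi\to\sqrt k\,\psi$, and the rescaling of $b$ is already used in \cite{ZZ}. A \emph{change of frame} is a combination of a translation, a scaling, a Galilean boost and an Appell transformation:
\begin{equation}\label{frame}
\begin{gathered}
x^*=\rho x+\half\delta,\qquad u^*=\rho u+\half\delta,\qquad dt^*=\rho^2dt,\\
b=k\,e^{\eps(x^2+u^2)+\gamma(x+u)}\,b^*,\qquad V=\rho^2V^*,\qquad \tV=\rho^2\tV^*+\half\eps .
\end{gathered}
\end{equation}
Here the coefficients are functions of $t$ with $k\rho\ne0$ and
$$\dot\eps=\eps^2,\qquad \dot\gamma=\eps\gamma,\qquad \dot\rho=\eps\rho,\qquad \dot\delta=\gamma\rho,\qquad \dot k=(\eps+\half\gamma^2)k .$$

Second, the proof of \cite[Proposition 3.1]{ZZ} sets a separation constant $\kappa(t)$ equal to zero, although the hypotheses do not force this. Our statement keeps exactly the hypotheses of \cite{ZZ} and determines when its conclusion is true.

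\begin{theorem}\label{main}
Suppose that the Correspondence holds. After a normalization,
\begin{equation}\label{fact}
b=b_1(x-u,t)\,b_2(x+u,t),\qquad
2\p_tb_j(z,t)=b_j''(z,t)+2\kappa(t)\,z\,b_j(z,t)
\end{equation}
for some function $\kappa(t)$, and
\begin{equation}\label{shift}
\tV(u)=V(u)-\kappa u+\half(\log b_2)''(2u).
\end{equation}
One has $\kappa\equiv0$ if and only if $b(x,u,t)=-b(u,x,t)$. In this case, after a change of frame, there is a solution $\theta(z,t)$ of the heat equation $2\theta_t=\theta''$ for which one of the following holds, with $f=\theta'/\theta$.

\medskip\noindent
{\bf 1.} $b=\theta(x-u)$, $\ \tV=V$, and
\begin{equation}\label{FE1}
\boxed{\;V_t(x)-V_t(u)-\half f(x-u)\bigl(V'(x)+V'(u)\bigr)-f'(x-u)\bigl(V(x)-V(u)\bigr)=0.\;}
\end{equation}

\noindent
{\bf 2.} $b=\theta(x-u)\theta(x+u)$, $\ \tV(u)=V(u)+\half f'(2u)$, and
\begin{equation}\label{FE2}
\boxed{\;\begin{aligned}
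&V_t(x)-V_t(u)-\half f(x-u)\bigl(V'(x)+V'(u)\bigr)-\half f(x+u)\bigl(V'(x)-V'(u)\bigr)\\
&\qquad-\bigl(f'(x-u)+f'(x+u)\bigr)\bigl(V(x)-V(u)\bigr)=0.
\end{aligned}\;}
\end{equation}
In the second case $\theta$ is a Gaussian factor times a Weierstrass $\sigma$-function, possibly degenerate.

\medskip
If $\kappa\not\equiv0$, which does occur, neither possibility holds in any frame.
\end{theorem}

The functions $b$ treated in \cite[Propositions 3.2, 3.3]{ZZ} are $\theta(x-u)$, and $\theta(x-u)\theta(x+u)$ with odd $\theta$. For these, $\kappa=0$ automatically and no change of frame is needed, so the theorem holds for them as printed. This covers all six Painlev\'e equations.

Theorem~\ref{main} follows from Propositions~\ref{reduce} and~\ref{parity} and Lemma~\ref{rigid}. In \cite{ZZ} the compatibility condition is expanded into eleven terms, and the two functional equations come from two separate substitutions and pole analyses. Here everything follows from the single equation \eqref{master}. The reflection $x\leftrightarrow u$ removes the potential from it, and what remains yields both functional equations at once. The same step shows that there is no further possibility, a point not proved in \cite{ZZ}, where $b_1=b_2$ is only exhibited as a solution. We do not know of another proof in the literature.

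Several ingredients are borrowed. The expansion in powers of $\dot u$, the factorization of $b$ and the use of the double pole come from \cite{ZZ}. Compatibility conditions like \eqref{C} were derived for general Fokker--Planck equations by Rumanov \cite{Rum}, and for the heat equation by Bluman and Cole \cite{BC}. The functional equation in Lemma~\ref{rigid} is a variant of the Frobenius--Stickelberger equation, and reducing such equations to differential equations for $\wp$ is a standard method \cite{Cal,BP,BBS}. The symmetries of the heat equation and its $\sigma$-function solutions are classical; see \cite{Olver,BB}. The only outside results used in the proof are the textbook properties of $\wp$ and $\zeta$ in Appendix C.

Section 2 reduces the Correspondence to \eqref{master}, and Section 3 derives the two possibilities. The appendices contain the counterexamples, the verification of \eqref{frame} and the formulas for elliptic functions.

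\section{The Scalar Linear Problems and Functional Equations}

\subsection{The compatibility condition}

Put $\mathcal A=\p_x^2-\ell_x\p_x+2W$ and $\mathcal B=\p_t-\half\p_x^2-U$, so that \eqref{lin} reads $\mathcal A\psi=\mathcal B\psi=0$. Since $2(U-W)=E$,
$$
[\mathcal B,\mathcal A]=\ell_{xx}\p_x^2+\bigl(E_x-\dot\ell_x+\half\ell_{xxx}\bigr)\p_x+2\dot W+\half E_{xx}-\ell_xU_x .
$$
The coefficient of $\p_x$ equals $-\ell_x\ell_{xx}$ by the definition of $E$. Hence $[\mathcal B,\mathcal A]=\ell_{xx}\mathcal A+C$, where $C$ is the function
\begin{equation}\label{C}
C=2\dot U-2\ell_{xx}U-\ell_xU_x-\bigl(\dot E-\half E_{xx}-\ell_{xx}E\bigr).
\end{equation}
A nonzero common solution forces $C=0$. Conversely, if $C=0$, the first order evolution $(\mathcal B+\half\mathcal A)\psi=0$ preserves the equation $\mathcal A\psi=0$. So compatibility means $C=0$.

\subsection{One equation for both potentials}

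We use the coordinates $z=x-u$ and $w=x+u$. For $b=b_1(z,t)b_2(w,t)$ set
$$
f(z)=b_1'/b_1,\qquad g(w)=b_2'/b_2,\qquad LD=D_t-(fD)_z-(gD)_w .
$$
The heat equations in \eqref{fact} imply the Burgers equations
\begin{equation}\label{burgers}
f_t=\half f''+ff'+\kappa,\qquad g_t=\half g''+gg'+\kappa .
\end{equation}

\begin{proposition}\label{reduce}
The Correspondence holds if and only if, after a normalization, $b$ satisfies \eqref{fact} and
\begin{equation}\label{master}
\boxed{\;LD=\half f'(z)\,g'(w),\qquad D=V(x)-\kappa x-\tV(u).\;}
\end{equation}
\end{proposition}

\begin{proof}
Write $v=\dot u$, $U=D_0-\half v^2$ and $E=E_0+v\ell_u$, where $D_0=V(x)-\tV(u)$ and $E_0=\ell_t-\half(\ell_{xx}+\ell_x^2)$. Then \eqref{C} becomes
$$
C=-(\ddot u+\tV')(2v+\ell_u)+v^2(\ell_{xx}-\ell_{uu})-vC_1+C_0,
$$
with
\begin{align*}
C_1&=\p_u\bigl(\ell_t+E_0-\half\ell_{xx}\bigr)-\ell_{xx}\ell_u,\\
C_0&=(2\p_t-2\ell_{xx}-\ell_x\p_x-\ell_u\p_u)D_0-(\p_t-\half\p_x^2-\ell_{xx})E_0 .
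\end{align*}
The factor $2v+\ell_u$ is not identically zero, because it has a pole at $x=u$. A solution of \eqref{newton} passes through every $(u,v,t)$. The Correspondence is therefore equivalent to $\ell_{xx}-\ell_{uu}=C_1=C_0=0$.

The wave equation $\ell_{xx}=\ell_{uu}$ says that $b=b_1(z,t)b_2(w,t)$, where $b_1$ has a simple zero at $z=0$. Then $\ell_x=f+g$ and $\ell_u=g-f$. With $P_j=(\p_tb_j-\half b_j'')/b_j$ we get
$$
E_0=P_1+P_2-fg,\qquad
C_1=\p_u\bigl(\ell_t+E_0-\half\ell_{xx}-\half\ell_u^2\bigr)=2\bigl(P_2'(w)-P_1'(z)\bigr).
$$
So $C_1=0$ means that $P_1'$ and $P_2'$ equal one function $\kappa(t)$. Multiplying $b_1$ and $b_2$ by functions of $t$, we arrange that $P_1=\kappa z$ and $P_2=\kappa w$. This is \eqref{fact}.

Now $E_0=2\kappa x-fg$, and \eqref{burgers} gives
$$(\p_t-\half\p_x^2-\ell_{xx})(fg)=\kappa\ell_x-f'g'.$$
The operator acting on $D_0$ in $C_0$ is $2L$. Thus $C_0=2LD_0-2L(\kappa x)-f'g'=2LD-f'g'$.
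\end{proof}

\subsection{The pole and the reflection}

The exchange $x\leftrightarrow u$ is the reflection $z\to-z$ at fixed $w$.

\begin{proposition}\label{parity}
Suppose that \eqref{fact} and \eqref{master} hold. Then \eqref{shift} holds, and $\kappa\equiv0$ if and only if $b$ is skew-symmetric. If $\kappa\equiv0$, then
\begin{equation}\label{G}
L\bigl(V(x)-V(u)\bigr)=\half G,\qquad\text{where}\quad G=L\bigl(g'(w-z)\bigr)+f'(z)g'(w),
\end{equation}
and $G$ is odd in $z$.
\end{proposition}

\begin{proof}
Since $f=1/z+O(1)$, the coefficient of $z^{-2}$ in \eqref{master} gives $D=-\half g'(2u)$ at $x=u$. This is \eqref{shift}.

Skew-symmetry of $b$ means that $b_1$ is odd. If $b_1$ is odd, the even part of its equation in \eqref{fact} is $\kappa zb_1=0$. If $\kappa\equiv0$, then $\p_z^{2n}b_1(0,t)=(2\p_t)^nb_1(0,t)=0$ for all $n$, so $b_1$ is odd.

For $\kappa\equiv0$ we have $D=V(x)-V(u)-\half g'(w-z)$, which turns \eqref{master} into \eqref{G}. The operator $L$ commutes with the reflection because $f$ is odd. As $V(x)-V(u)$ is odd, so is $G$.
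\end{proof}

The left-hand side of \eqref{G} is that of \eqref{FE1} when $g=0$, and that of \eqref{FE2} when $g=f$. It remains to show that $G=0$ and to identify $g$. The potential plays no further role.

\section{The Two Possibilities}

\subsection{Solving the parity condition}

\begin{lemma}\label{rigid}
Let $f=1/z+c_1z+c_3z^3+\cdots$ be odd, and let $g$ satisfy \eqref{burgers} with $\kappa=0$. If $G$ is odd in $z$, then $G=0$. Moreover, for each $t$, either $g''=0$ or
\begin{equation}\label{zeta}
f(z)=\zeta(z)+c_1z,\qquad g(w)=f(w-w_0)+\gamma
\end{equation}
for some $w_0,\gamma$ and some Weierstrass function $\zeta$, possibly degenerate.
\end{lemma}

\begin{proof}
Put $a=w-z$ and
$$
Z=g(w)-g(a)-f(w-a),\qquad
F(a,w)=Z\,\bigl(g'(w)-g'(a)\bigr)+\half\bigl(g''(w)+g''(a)\bigr).
$$
The function $F$ is symmetric, and it is holomorphic at $a=w$. Using $g'_t=\half g'''+gg''+g'^2$ we find
\begin{equation}\label{GF}
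G=\half g'''(a)-Zg''(a)+\bigl(f'(z)-g'(a)\bigr)\bigl(g'(w)-g'(a)\bigr)=\p_aF .
\end{equation}
From now on $t$ is fixed.

\emph{Step 1: $F$ depends only on $z$.} Since $G$ is odd in $z$, the function $F(w-z,w)$ is even in $z$. Together with the symmetry of $F$, this gives
$$F(w-z,w)=F(w+z,w)=F(w,w+z).$$
Expand $F(m-h,m+h)=\sum_nF_n(m)h^n$. With $z=2h$ the last identity reads
$$\sum_n\bigl(F_n(w+h)-F_n(w-h)\bigr)h^n=0.$$
If $F_n$ were the first nonconstant coefficient, this sum would begin with $2F_n'(w)h^{n+1}$. Hence all $F_n$ are constant.

\emph{Step 2: $y=c_1-g'$ is constant or a $\wp$-function.} At $a=m-h$, $w=m+h$ we have $F=\half\p_m\bigl(Z^2+g'(m+h)+g'(m-h)\bigr)$ and
$$
Z=-\frac1{2h}-2yh-\Bigl(\frac{y''}3+8c_3\Bigr)h^3-\Bigl(\frac{y^{(4)}}{60}+32c_5\Bigr)h^5-\cdots ,\qquad y=y(m).
$$
Thus $F_2=I'/3$ and $F_4=J'/30$, where
$$
I=6y^2-y'',\qquad J=20yy''-y^{(4)}+480c_3y .
$$
So $I'$ and $J'$ are constant. From $I''=0$ we get $J=8yy''-12y'^2+480c_3y$. Differentiating, and using $y''=6y^2-I$, gives
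$$
J'=16(I+30c_3)\,y'-8I'y .
$$
Suppose that $I'\ne0$. Then this equation has the form $2(m-m_0)y'-y=\mathrm{const}$, so $y=A+B\sqrt{m-m_0}$. But $6y^2-y''$ is affine in $m$ only if $B=0$, and then $I'=0$, a contradiction. Hence $I$ is constant. By Appendix C, either $y$ is constant or $y=\wp(m-w_0)$.

\emph{Step 3: $F=0$.} If $y$ is constant, then $g''=0$ and $F=0$. Otherwise $g(w)=\zeta(w-w_0)+c_1w+\mathrm{const}$, and the addition theorem \eqref{add} gives
$$
F=\bigl(\zeta(z)+c_1z-f(z)\bigr)\bigl(g'(w)-g'(w-z)\bigr).
$$
The second factor is $-z\wp'(w-w_0)+O(z^2)$, so it depends on $w$. By Step 1 the first factor must vanish. This proves \eqref{zeta} and $F=0$. In both cases $G=0$ by \eqref{GF}.
\end{proof}

\subsection{Proof of the Theorem}

Propositions~\ref{reduce} and~\ref{parity} give \eqref{fact}, \eqref{shift} and the criterion for $\kappa\equiv0$.

Let $\kappa\equiv0$. By Appendix B, a change of frame preserves \eqref{fact} and \eqref{master}, and it acts on $f,g$ by
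\begin{equation}\label{fg}
f=\rho f^*(\rho z)+\eps z,\qquad g=\rho g^*(\rho w+\delta)+\eps w+\gamma .
\end{equation}

If $g''\equiv0$, write $g=\eps w+\gamma$. Then \eqref{burgers} says $\dot\eps=\eps^2$ and $\dot\gamma=\eps\gamma$. The change of frame with these $\eps,\gamma$ gives $g^*=0$.

Otherwise \eqref{zeta} holds. Near a point where $g''\neq0$, its parameters are holomorphic in $t$ by the implicit function theorem. Substituting \eqref{zeta} into \eqref{burgers} gives $\dot\gamma=(\gamma+\dot w_0)f'$. Since $f'$ has a pole, $\dot w_0=-\gamma$ and $\dot\gamma=0$. The change of frame with this $\gamma$ and with $\eps=0$, $\rho=1$, $\delta=-w_0$ gives $g^*=f^*=f$.

We may therefore assume that $g=0$ or $g=f$. By the heat equation, $b_2$ is then a constant or a constant multiple of $b_1$, respectively. So $b$ has one of the two stated forms. Equation \eqref{shift} gives the relation between the potentials, and \eqref{G} with $G=0$ is \eqref{FE1} or \eqref{FE2}. In the second case \eqref{zeta} shows that $\theta$ equals $e^{c_1z^2/2}\sigma(z)$ up to a factor depending on $t$.

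Finally, in either possibility $\theta$ solves the heat equation and vanishes at $z=0$. It is then odd, so $b$ is skew-symmetric. Normalizations and changes of frame preserve skew-symmetry. Hence neither possibility can hold if $\kappa\not\equiv0$. Appendix A gives examples with $\kappa\not\equiv0$. \qed

\medskip\noindent
\textbf{Remark.} If $b=\theta(x-u)$ from the start, then $g=0$, and \eqref{burgers} forces $\kappa=0$. If $b=\theta(x-u)\theta(x+u)$ with odd $\theta$, then $b$ is skew-symmetric and $g=f$. So no change of frame is needed in these cases.

\medskip\noindent
\textbf{Remark.} The identity $G=0$ for $g=f$ plays the role of \cite[Lemma 3.1]{ZZ}, which is stated there for every odd solution of the heat equation with a simple zero at the origin. By Lemma~\ref{rigid}, $G=0$ requires $f=\zeta+c_1z$. It fails, for instance, for $\theta=z^3+3tz$. This is why we derive it from the Correspondence.

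\section*{Appendix A: Special Cases}
\addcontentsline{toc}{section}{Appendix A: Special Cases}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

By Proposition~\ref{reduce}, each example below satisfies the hypotheses of \cite[Theorem 1]{ZZ}. None satisfies its conclusion.

\paragraph{A change of frame is needed.}
Take $b=(x-u)e^{x+u+t/2}$ and $V=\tV=0$. Then $\kappa=0$, $f=1/z$, $g=1$ and $D=0$, so \eqref{master} holds. But $g$ is neither $0$ nor $f$.

\paragraph{The function $\kappa$ need not vanish.}
Let $A$ solve the Airy equation $A''=-2zA$ with $A(0)=0$ and $A'(0)=1$. Take
$$
b=A(x-u)\,e^{t(x+u)+t^3/6},\qquad V=x,\qquad \tV=0 .
$$
Both factors satisfy \eqref{fact} with $\kappa=1$, and \eqref{master} holds because $D=g'=0$. Here the quantum particle moves in a uniform field while the classical one is free.

\paragraph{Excluding linear potentials does not help.}
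Put $s=2\sqrt{-t}$ and
$$
b_1(z)=b_2(z)=s^{-1/4}z(z-s)e^{z/s},\qquad
V=\frac{2x}{s^3}+\frac1{2(2x-s)^2},\qquad \tV=-\frac1{8u^2}.
$$
Since $\dot s=-2/s$, equation \eqref{fact} holds with $\kappa=2/s^3$. In the variables $\xi=z-s/2$ and $\eta=w-s/2$,
$$
f=\frac{2\xi}{\xi^2+t}+\frac1s,\qquad g=\frac{2\eta}{\eta^2+t}+\frac1s,\qquad
D=\frac{\xi^2+\eta^2}{(\xi^2-\eta^2)^2}.
$$
The terms $1/s$ cancel $D_t$ in $LD$, and \eqref{master} becomes the rational identity
$$
-\p_\xi\frac{2\xi D}{\xi^2+t}-\p_\eta\frac{2\eta D}{\eta^2+t}
=\frac{2(t-\xi^2)(t-\eta^2)}{(\xi^2+t)^2(\eta^2+t)^2},
$$
which is checked by clearing denominators. We do not classify the solutions of \eqref{master} with $\kappa\not\equiv0$.

\section*{Appendix B: Changes of Frame}
\addcontentsline{toc}{section}{Appendix B: Changes of Frame}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $\kappa=0$. Under \eqref{frame} we have $z^*=\rho z$, $w^*=\rho w+\delta$ and
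$$
b_1=\rho^{1/2}e^{\eps z^2/2}\,b_1^*,\qquad
b_2=k\rho^{-1/2}e^{\eps w^2/2+\gamma w}\,b_2^* .
$$
This gives \eqref{fg}. Both prefactors solve the heat equation, and their logarithmic derivatives are $\rho^{-1}\p_tz^*$ and $\rho^{-1}\p_tw^*$. The first order terms therefore cancel, and $b_j^*$ solves the heat equation whenever $b_j$ does.

By the chain rule, $L=\rho^2L^*-2\eps$. Since $D=\rho^2D^*-\half\eps$,
$$
LD-\half f'g'=\rho^4L^*D^*-\half(f'-\eps)(g'-\eps)
=\rho^4\bigl(L^*D^*-\half f^{*\prime}g^{*\prime}\bigr).
$$
So \eqref{master} is preserved as well.

\section*{Appendix C: Elliptic Functions}
\addcontentsline{toc}{section}{Appendix C: Elliptic Functions}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

The Weierstrass function $\sigma(z;g_2,g_3)$ is entire in all three arguments and odd in $z$. One sets $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. For $g_2^3=27g_3^2$ these functions degenerate to hyperbolic or rational expressions. We use two facts \cite[Chapter XX]{WW}, both valid in the degenerate cases too.

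Every nonconstant solution of $y''=6y^2-\half g_2$ has the form $y(m)=\wp(m-w_0;g_2,g_3)$, where $g_3=4y^3-g_2y-y'^2$ is the first integral.

The addition theorem for $\zeta$ reads
\begin{equation}\label{add}
\bigl(\zeta(p)-\zeta(q)-\zeta(p-q)\bigr)\bigl(\wp(p)-\wp(q)\bigr)=-\half\bigl(\wp'(p)+\wp'(q)\bigr).
\end{equation}

\end{document}
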